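# Tight Bounds for Online Geometric Set Cover Beyond Squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online set cover, $m$ sets are given in advance and points must be covered irrevocably as they arrive. Khan et al. gave a deterministic $O(\log m)$-competitive algorithm for axis-parallel squares. We obtain this optimal ratio, deterministically, for every set system of linear shallow-cell complexity. This includes set cover and hitting set for disks and pseudo-disks, and for halfspaces and unit cubes in $\mathbb R^3$. In this generality only a randomized algorithm was known.

For arbitrary axis-parallel rectangles, we show that the optimal deterministic competitive ratio of set cover is $\Theta(\log m\log\log m)$. The previous bounds were $\Omega(\log m)$ and $O(\log^2m)$.

For weighted systems of linear shallow-cell complexity we give a randomized $O(\log m\log\log m)$-competitive algorithm, and we show that no deterministic algorithm beats this ratio, even for squares. Finally, we prove a deterministic lower bound of $\Omega(\log^2m/\log\log m)$ for VC-dimension three.

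## 1 Introduction

An instance of set cover consists of a set $P$ of $n$ points and a family $\mathcal S$ of $m$ sets covering $P$. In the online problem both are known in advance. Points of $P$ are *requested* one at a time, and the algorithm must *buy* sets so that all requests so far are covered. Its cost $\mathsf{ALG}$ is compared with the cost $\mathsf{OPT}$ of a cheapest cover of the requests. Sets have unit cost unless we say otherwise, and randomized algorithms face an oblivious adversary.

Hitting set is the same problem with the roles of points and sets exchanged. For both problems, $m$ denotes the number of items that can be bought. For geometric objects we may take $P$ to contain one point from each cell of their arrangement.

The general algorithm of Alon et al. [2] is $O(\log m\log n)$-competitive, which gives $O(\log^2m)$ for the systems considered here. Khan, Lonkar, Rahul, Subramanian and Wiese [13] used quad-trees and BBD-trees to obtain a logarithmic ratio for squares. They proved a matching lower bound, even for randomized algorithms. They asked whether the general bound can also be beaten for disks, for rectangles, for weighted unit squares, and for systems of bounded VC-dimension.

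### 1.1 Our results

**Sparse set systems.** We call a system *sparse* if it has linear shallow-cell complexity. In Section 2 we give a deterministic $O(\log m)$-competitive algorithm for all sparse systems. It fixes one covering set for every point before any request arrives. This assignment is built by repeatedly halving a cover, and each halving step solves one linear program.

**Weighted setting.** The same assignment confines the rounding of a fractional solution to neighborhoods of polylogarithmic mass. This yields a randomized $O(\log m\log\log m)$-competitive algorithm for weighted sparse systems, and for weighted hitting set for boxes in $\mathbb R^3$. We also show that weights rule out a deterministic logarithmic ratio, already for squares.

**Rectangles.** Section 3 determines the deterministic competitive ratio of set cover for rectangles up to a constant factor. The algorithm chooses among $O(\log m)$ purchases for each request, guided by a potential function. The lower bound uses crossing families of rectangles, in which each rectangle of the optimum is revealed over $\Theta(\log\log m)$ stages.

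| Problem | Upper bound | Lower bound |
|---|---|---|
| Sparse systems | $O(\log m)$, det. [Thm 1] | $\Omega(\log m)$, rand. [13] |
| Weighted sparse systems | $O(\log m\log\log m)$, rand. [Thm 2] | $\Omega(\log m\log\log m)$, det. [Thm 3] |
| Weighted hitting set, 3-D boxes | $O(\log m\log\log m)$, rand. [Thm 2] | $\Omega(\log m)$, rand. [18] |
| Set cover, rectangles | $O(\log m\log\log m)$, det. [Thm 4] | $\Omega(\log m\log\log m)$, det. [Thm 5] |
| VC-dimension 3 | $O(\log^2m)$, det. [2] | $\Omega(\log^2m/\log\log m)$, det. [Thm 6] |

The first and fourth rows are tight. The bounds in the second row concern different classes of algorithms, so they do not determine either optimal ratio.

### 1.2 Other related work

Even and Smorodinsky [10] obtained logarithmic ratios for hitting intervals, halfplanes and unit disks. They asked whether such a ratio is possible for every system of bounded VC-dimension. Theorems 5 and 6 show that it is not, for deterministic algorithms. De, Singh and Tóth [9] gave a deterministic logarithmic ratio for hitting squares and homothets of a fixed polygon.

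The work closest to Theorem 1 is that of Zhou, Cao and Zhang [18]. Their randomized algorithm has expected cost $O(k(1+\log(m/k)))$, where $k=\mathsf{OPT}$, whenever the Delaunay graphs of the system are hereditarily sparse. It samples one order for each guess of $k$. We obtain the same bound deterministically and without guessing. Serving requests by a fixed priority order, and charging these purchases to the optimum, follows [10, 18].

The bound of Theorem 2 for sparse systems was announced by Bhore, Gupta and Kumar [3]. As reported in [18], that paper was retracted because of a gap in its rounding step, and we do not use it. Hathcock et al. [11] give an $O(\log\log m)$ online rounding for the special case of bottomless rectangles. For general set systems, Levin [14] recently proved a nearly tight randomized lower bound.

Our lower bounds borrow the nested structure of Meyerson's parking permit adversary [15] and the crossing rectangles of Pach and Tardos [16]. The potential function in Section 3.1 is in the style of [2].

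## 2 Set cover for sparse set systems

The *trace* of a point $p$ on $\mathcal F\subseteq\mathcal S$ is $\{S\in\mathcal F:p\in S\}$. A system is *sparse*, with constant $c$, if for all $\mathcal F\subseteq\mathcal S$ and $h\ge1$ there are at most $c|\mathcal F|h^c$ distinct nonempty traces on $\mathcal F$ of size at most $h$. Hidden constants in this section depend on $c$.

Set cover and hitting set are both sparse for pseudo-disks (including disks and squares), and for halfspaces, unit cubes and octants in $\mathbb R^3$ [4, 6, 7, 8]. The hypothesis of [18] also implies sparsity [1, Theorem 6].

For $y\in\mathbb R_{\ge0}^{\mathcal S}$, write $|y|=\sum_Sy_S$ and $y(p)=\sum_{S\ni p}y_S$. We use the following result of Chan et al., which builds on work of Varadarajan [17].

**Fact 1 ([7]).** *For sparse systems there are a constant $\gamma\ge1$ and a deterministic polynomial-time algorithm that, given $y$, finds at most $\gamma|y|$ sets covering every point $p$ with $y(p)\ge1$.*

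Fix an order on $\mathcal S$, and let $f_{\mathcal F}(p)$ be the first set of $\mathcal F$ containing $p$. Put $\Delta=\lceil4\gamma\rceil$, and fix an integer $\sigma>2c(2\Delta+1)\Delta^c$.

**Lemma 1.** *Given a nonempty $\mathcal F\subseteq\mathcal S$, we can compute in polynomial time a family $\mathcal F'\subseteq\mathcal S$ with $|\mathcal F'|\le|\mathcal F|/2$ such that the set $Q$ of points covered by $\mathcal F$ but not by $\mathcal F'$ satisfies:*

*(a) every point of $Q$ lies in fewer than $\Delta$ sets of $\mathcal F$;*

*(b) for every $S\in\mathcal S$, the map $f_{\mathcal F}$ takes fewer than $\sigma$ values on $Q\cap S$.*

*Proof.* A *star* consists of a *center* $S\in\mathcal S$ and points $p_1,\dots,p_\sigma\in S$. Each $p_i$ must lie in at least one and fewer than $\Delta$ sets of $\mathcal F$, and the values $f_{\mathcal F}(p_i)$ must be distinct. Let $V=|\mathcal F|/\Delta$. We claim that some $y\ge0$ with $|y|\le V$ satisfies $\frac1\sigma\sum_iy(p_i)\ge1$ for every star.

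Suppose not. By the minimax theorem, there is a distribution on stars under which every fixed set contains a uniformly random point of a random star with probability less than $1/V$. Draw $t=\lceil V/2\rceil$ stars independently. Call a point of a drawn star *private* if it lies in none of the centers of the other $t-1$ stars. The expected fraction of private points is at least $1-(t-1)/V\ge1/2$, so some outcome has at least $t\sigma/2$ of them.

Consider their traces on the family consisting of $\mathcal F$ and the drawn centers. Private points of different stars differ on the centers, and points of the same star differ on $\mathcal F$. Thus the traces are distinct, and each has size at most $\Delta$. Sparsity gives
$$t\sigma/2\le c(|\mathcal F|+t)\Delta^c\le c(2\Delta+1)t\Delta^c,$$
contradicting the choice of $\sigma$. This proves the claim.

There are polynomially many stars, so $y$ can be found by linear programming. Increase $y_S$ by $1/\Delta$ for each $S\in\mathcal F$ and apply Fact 1. The resulting family $\mathcal F'$ has at most $2\gamma|\mathcal F|/\Delta\le|\mathcal F|/2$ sets. It covers every point that lies in at least $\Delta$ sets of $\mathcal F$, which gives (a). It also covers a point of every star, which gives (b). ∎

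**The algorithm.** Start with a cover $\mathcal F_0$ of $P$ of size $M\le\min(m,n)$. Apply Lemma 1 repeatedly to obtain $\mathcal F_1,\mathcal F_2,\dots$, ending with the empty family. The *level* of a point $p$ is the largest $j$ such that $\mathcal F_j$ covers $p$, and we set $f(p)=f_{\mathcal F_j}(p)$ for this $j$. When an uncovered point $p$ is requested, we buy $f(p)$.

**Theorem 1.** *For sparse systems there is a deterministic polynomial-time online algorithm with cost $O(k(1+\log(\min(m,n)/k)))$, where $k=\mathsf{OPT}\ge1$. In particular, it is $O(\log\min(m,n))$-competitive.*

*Proof.* The families $\mathcal F_j$ of size at most $k$ contain at most $2k$ sets in total. There are at most $1+\log_2(M/k)$ other levels. By Lemma 1(b), on each of them the requests covered by one optimal set cause fewer than $\sigma$ purchases. ∎

Since $f$ is fixed, the cover $\{f(p):p\text{ present}\}$ has the same guarantee when points are also deleted. It changes by at most one set per update.

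### 2.1 Weighted setting

Round the weights $w_S$ up to powers of two, and let *class* $i$ consist of the sets of weight $2^i$. A *window* is a range of $W=\lfloor\log_2m\rfloor+1$ consecutive classes. Write $w(x)=\sum_Sw_Sx_S$, and assume that $m$ is large.

Suppose that a nondecreasing vector $x$ is produced online by a deterministic algorithm. *Sampling at rate $r$* means that each set $S$ has an independent Poisson process of rate $r$ on $[0,\infty)$, and is bought once $x_S$ reaches the first point of this process. Its expected cost is at most $r\,w(x)$, for the final $x$.

**Lemma 2.** *Consider a sparse system with at most $m$ sets, and let $t\ge1$. Suppose that each request $p$ comes with a window whose sets containing $p$ have current total $x$-value at least $1$. If we sample at a suitable rate $r=O(\log(t\log m))$, then all requests can be covered online at an additional expected cost of at most $w(x)/t$.*

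*Proof.* Run the construction above on each class $i$, with $\mathcal F_0$ equal to the whole class, to obtain a map $f_i$. For $S$ in class $i$, the *list* $\{f_i(p):p\in S\}$ has at most $\lambda=O(\log m)$ members. Let $N(Q)$ be the family of sets that have $Q$ on their list, and let $X_Q=\sum_{S\in N(Q)}x_S$. Then
$$\sum_Qw_QX_Q\le\lambda\,w(x),\tag{1}$$
and every class-$i$ set containing $p$ belongs to $N(f_i(p))$.

Form a graph on $\mathcal S$ by joining $f_i(p)$ and $f_{i'}(p)$, whenever both exist and $0<|i-i'|<W$. Let the *level* of a set be the largest $j$ such that it belongs to the family $\mathcal F_j$ of its class. Then $f_i(p)$ has the same level as $p$ has in class $i$.

Let $U$ and $U'$ be families of sets, each from a single class and a single level. By Lemma 1(a), a point defining an edge between them has a trace of size less than $2\Delta$ on $U\cup U'$. So there are $O(|U|+|U'|)$ such edges. Summing over classes and levels, every subgraph has average degree $O(\log^2m)$. Hence we can order the sets so that each has at most $d=O(\log^2m)$ later neighbors.

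We make two kinds of additional purchases.

1. Buy $Q$ once $X_Q\ge2t\lambda$. By (1), this costs at most $w(x)/(2t)$.
2. If the request $p$ is still uncovered, call $Q=f_i(p)$ *active* when $i$ is in the window of $p$ and $X_Q\ge1/(2W)$. Buy the first active set in the order.

The classes without an active set contribute less than $1/2$ to $p$, so the other classes contribute at least $1/2$. By (1), the sets whose final value $X_Q$ is at least $1/(2W)$ have total weight at most $2W\lambda w(x)$. It therefore suffices to show that rule 2 buys a given $Q$ with probability at most $\delta=1/(4tW\lambda)$.

We define a set $\Omega$ of pairs $(S,a)$. For each $Q'$ that is $Q$ or a later neighbor of $Q$, take the last request at which $X_{Q'}<2t\lambda$, if there is one. Include all $(S,a)$ with $S\in N(Q')$ and $0\le a\le x_S$ at that request. The total length of $\Omega$ is at most $2t\lambda(d+1)$.

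Each request $p$ defines a range
$$R_p=\{(S,a)\in\Omega:\ p\in S\text{ and }a\le x_S\text{ when }p\text{ is served}\}.$$
These ranges do not depend on the sampling. They have bounded VC-dimension: on any $h$ pairs, the first condition gives $h^{O(1)}$ patterns by sparsity, and the second gives at most $h+1$ by monotonicity.

Suppose that rule 2 buys $Q$ for $p$. Then every active set is $Q$ or a later neighbor of $Q$, and rule 1 has bought none of them. Hence $R_p$ has length at least $1/2$ and contains no Poisson point.

By the $\varepsilon$-net theorem [12], for bounded VC-dimension, $O(\varepsilon^{-1}\log(1/(\varepsilon\delta)))$ independent samples meet all ranges of relative measure at least $\varepsilon$, except with probability $\delta/2$. Take $\varepsilon=1/(2|\Omega|)$, where we may assume $|\Omega|\ge1/2$. A suitable rate $r=O(\log(t\lambda d/\delta))=O(\log(t\log m))$ produces this many points in $\Omega$, except with probability $\delta/2$. ∎

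**Theorem 2.** *There are randomized $O(\log m\log\log m)$-competitive algorithms for weighted set cover in sparse systems, and for weighted hitting set for axis-parallel boxes in $\mathbb R^2$ and $\mathbb R^3$.*

*Proof.* Give each request the window that starts at the class of its cheapest covering set. Allowing only sets in this window at most doubles the optimum. Indeed, if $w^*$ is the largest weight in an optimal cover, we can add all sets of weight less than $w^*/m$ at total cost at most $w^*$.

The deterministic fractional algorithm of [5] maintains a nondecreasing fractional cover $x$ of this restricted instance with $w(x)=O(\log m)\,\mathsf{OPT}$. For sparse systems, apply Lemma 2 with $t=1$.

For boxes, pass to rank space. Every interval is the union of a suffix of a dyadic interval and a prefix of a dyadic interval. So a requested box splits into at most eight parts, each the intersection of a dyadic box with an octant. One part carries $x$-value at least $1/8$ within the window, and we hit that part.

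Each dyadic box and octant orientation defines a sparse system, and each point belongs to at most $t=O(\log^3m)$ of these systems. Apply Lemma 2 to all of them, with the vector $8x$ and one common sample. The sample costs $O(\log\log m)\,w(x)$, and the additional purchases cost at most $8w(x)$ in total. ∎

### 2.2 Lower bound for weighted squares

Fix a large integer $L$, and put $C=(\ln L)/20$, $\varepsilon=L^{-2}$ and $b=\lceil2\log_2L\rceil+1$. We define instances $I_h$ for integers $h\le L$. For $h\le0$, the instance is one square of weight $1$ containing one point.

For $h>0$, take a *staircase* of $2^L$ congruent squares of weight $1$, with their top-right corners close together on a line of slope $-1$. Index them in order by the leaves of a complete binary tree. For each node $u$, there is an open region contained in exactly the squares below $u$. If $u$ has depth $a<L$, place $L^4$ small disjoint copies of $I_{h-a-b}$ in this region, with weights multiplied by $\varepsilon$.

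Put $s=2^LL^4$. By induction, for $h>0$ the number of squares in $I_h$ is at most
$$2s+\sum_a2^aL^4s\,4^{h-a-b}\le s4^h.$$
Hence $I_L$ has $2^{O(L)}$ squares.

**Lemma 3.** *On $I_h$, an adversary can force every deterministic algorithm to pay at least $\max(1,Ch\cdot\mathsf{OPT})$. At all times, its requests are covered by one square of weight $1$.*

*Proof.* The case $h\le0$ is trivial. For $h>0$, the adversary keeps a current node $u$, initially the root. While no square below $u$ has been bought, it plays the inductive strategy on fresh copies in the region of $u$. When such a square is bought, it abandons the running copy and moves to a child of $u$ with at most half of the bought squares below $u$. Each move leaves a bought square behind. Any square below the current node covers all requests so far.

If the copies at a node run out, the algorithm has paid at least $\varepsilon L^4\ge Ch$, and we stop. Otherwise, let $\delta_a$ be the sum of the scaled optima of the copies completed at depth $a$. An abandoned copy can be covered at cost $\varepsilon$. So on reaching depth $A$,
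$$\mathsf{ALG}\ge A+\sum_{a<A}C(h-a-b)\delta_a,\qquad\mathsf{OPT}\le\varepsilon A+\sum_{a<A}\delta_a .$$
The adversary stops at depth $A\ge1$ if $\mathsf{ALG}\ge Ch\cdot\mathsf{OPT}$. If it does not stop, then since $Ch\varepsilon\le1/2$,
$$S_A:=\sum_{a<A}(a+b)\delta_a>\frac A{2C}.$$
Suppose this holds for all $1\le A\le B=\lfloor\sqrt L\rfloor$. Partial summation gives
$$\sum_{a<B}\delta_a\ge\sum_{A=b}^{B-1}\frac{S_A}{(A+b-1)(A+b)}\ge\frac{\ln(B/b)}{8C}\ge1.$$
So at depth $L$ the algorithm has paid at least $L+C\max(0,h-B-b)\ge Ch$, while $\mathsf{OPT}\le1$. ∎

Taking $h=L$ gives the following.

**Theorem 3.** *Every deterministic online algorithm for weighted set cover for axis-parallel squares has competitive ratio $\Omega(\log m\log\log m)$.*

## 3 Set cover for rectangles

### 3.1 The algorithm

By a rank-space reduction, we may assume that all coordinates lie in $\{0,\dots,2^L-1\}$, where $L\ge2$ and $L=O(\log\min(m,n))$. We may also assume that the points of $P$ have odd coordinates and the corners of the rectangles have even coordinates.

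Let $X_i(z)$ and $Y_j(z)$ be the dyadic intervals of lengths $2^{L-i}$ and $2^{L-j}$ containing the coordinates $z_x$ and $z_y$ of a point $z$. Their product is a *cell* of depths $(i,j)$. A *frame* is one of the eight symmetries of the grid, and all definitions below are made in each frame.

Split both sides of a rectangle into a dyadic suffix and a dyadic prefix. This divides the rectangle into four *pieces*. In a suitable frame, each piece has the form $\{z\in C:z\le v\}$, where $C$ is a cell and $v\in C$ is a corner of the rectangle.

**Options.** For a request $z$, *buying column $i$* means the following: among the rectangles containing $X_i(z)\times\{z_y\}$, if there are any, buy one with the highest top and one with the lowest bottom.

Call $(i,j)$ *good* for $z$ if some rectangle contains $X_i(z)\times[\min Y_j(z),z_y]$. Increasing $i$ or $j$ preserves goodness. Let $i(j)$ be the least $i$ with $(i,j)$ good, or $0$ if there is none. The *options* of $z$ are to buy column $i$, for $0\le i\le L$, and to buy column $i(j)$, for $0\le j\le L$. Counting repetitions and all frames, there are $\Lambda=16(L+1)$ options.

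**Tasks.** A *task* is a triple $(X,X',y_0)$, where $X'\subseteq X$ are dyadic intervals. It *contains* $z$ if $z_x\in X'$, $z_y\ge y_0$, and some rectangle contains $X\times[y_0,z_y]$. In that case, buying a column $i$ with $X'\subseteq X_i(z)\subseteq X$ is said to *solve* the task.

**Lemma 4.** *Solving a task covers all points that it contains.*

*Proof.* Let $z$ be the request and $z'$ another point of the task, so that $z'_x\in X_i(z)$. If $z'_y\ge z_y$, the rectangle witnessing $z'$ contains $X_i(z)\times\{z_y\}$. So the bought rectangle with the highest top contains $z'$. Otherwise, the rectangle witnessing $z$ reaches down to $y_0\le z'_y$. So the bought rectangle with the lowest bottom contains $z'$. ∎

**Groups.** A *group* consists of a frame, a cell $C$ of depths $(i_0,j_0)$, a power of two $b\le2L$ called its *scale*, and a cell $K\subseteq C$ of depths $(\min(i_0+2b,L),\min(j_0+2b,L))$. It has the following tasks, omitting any that involve a depth greater than $L$:

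- the task $(X_{i_0+b}(K),\,X_{i_0+2b}(K),\,\min Y_{j_0+b}(K))$;
- the tasks $(X,X,\min Y_{j_0+\lfloor b/2\rfloor}(K))$, where $X$ is a half of $X_i(K)$ and $i_0\le i<i_0+2b$.

There are at most $5b$ tasks. A point $z\in C$ *belongs* to the group if at least $b/2$ of its options solve a task of the group containing $z$.

**Lemma 5.** *For each piece we can choose two groups of each scale so that every point of $P$ in the piece belongs to a chosen group.*

*Proof.* Let the piece be $\{z\in C:z\le v\}$, with $C$ of depths $(i_0,j_0)$. For each $b$, choose the group with cell $C$ and $v\in K$, both in this frame and in its transpose.

Fix a point $z$ of the piece. Let $i_0+A$ and $j_0+B$ be the first depths at which the $x$-intervals, respectively the $y$-intervals, of $z$ and $v$ differ. These exist by parity, and $A,B\ge1$. By transposing, assume $A\le B$.

The piece itself shows that $(i_0+A,j_0)$ is good. Let $a\le A$ be the least nonnegative integer such that $(i_0+a,j_0+a)$ is good. Let $b$ be the least power of two with $b\ge\max(a,1)$.

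If $A>2b$, then $z$ lies in the first task of the group of scale $b$. Each of the columns $i_0+b,\dots,i_0+2b$ solves it.

If $A\le2b$ and $b=1$, then column $i_0+A$ solves the task with $X=X_{i_0+A}(z)$.

Finally, let $A\le2b$ and $b\ge2$. For $0\le t\le b/2$ we have $t<a$, so $i_0<i(j_0+t)\le i_0+A$. Hence $X=X_{i(j_0+t)}(z)$ is a half of $X_i(v)$ for some $i_0\le i<i_0+2b$. Since $b/2<B$, we also have $Y_{j_0+b/2}(z)=Y_{j_0+b/2}(v)$. Thus $z$ lies in the task given by $X$, and the option $i(j_0+t)$ solves it. This gives $b/2+1$ options. ∎

**Choosing an option.** We ignore requests that are already covered. For a group $\Gamma$ of scale $b$, let $n_\Gamma$ count the requests so far that belong to $\Gamma$. Let $s_\Gamma$ count those among them for which the chosen option solved a task of $\Gamma$ containing the request. By Lemma 4, $s_\Gamma\le5b$. Define
$$\theta_b=\frac b{2\Lambda},\qquad\pi_b=\frac1{8(L+1)^2\,32^b},\qquad\phi_\Gamma=\pi_b(1+\theta_b/2)^{n_\Gamma}2^{-s_\Gamma}.$$
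For each request, the algorithm takes the option that minimizes the new value of $\sum_\Gamma\phi_\Gamma$. It also buys an arbitrary rectangle containing the request. There are $2^{O(L)}$ groups, so this takes polynomial time.

**Theorem 4.** *There is a deterministic polynomial-time online algorithm for set cover for axis-parallel rectangles with competitive ratio $O(\log N\log\log N)$, where $N=\min(m,n)$.*

*Proof.* Let $T$ be the number of requests that were not ignored, and let $k=\mathsf{OPT}$. The algorithm pays at most $3T$.

If a request belongs to $\Gamma$, a uniformly random option multiplies $\phi_\Gamma$ by at most $(1+\theta_b/2)(1-\theta_b/2)\le1$ in expectation. So $\sum_\Gamma\phi_\Gamma$ never increases. A point belongs to at most $8(L+1)^216^b$ groups of scale $b$, so the initial potentials of all its groups sum to at most $1$. Consequently,
$$\sum_{\Gamma:\,n_\Gamma>0}\phi_\Gamma\le T.$$

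The definition of $\phi_\Gamma$ gives $n_\Gamma=O(L/b)\cdot(b+\log L+\ln(1+\phi_\Gamma))$. Applying Lemma 5 to the optimal cover gives at most $8k$ groups of each scale, and every request belongs to one of them. By concavity of the logarithm,
$$T\le\sum_bO(L/b)\cdot k\bigl(b+\log L+\ln(1+T/k)\bigr)=O(kL)\bigl(\log L+\ln(1+T/k)\bigr),$$
where $b$ ranges over the powers of two up to $2L$. Hence $T/k=O(L\log L)$. ∎

### 3.2 Lower bound

The construction has $W$ layers of rectangles, ranging from wide and flat to narrow and tall. Rectangles are organized in staircases, and the adversary reveals a secret rectangle of a staircase digit by digit. This happens in stages indexed by dyadic blocks of layers. A rectangle reaches the stage of a block $A$ with probability about $1/|A|$, and then costs the algorithm about $g|A|$. So its expected cost is about $g\log W$, while the optimum needs it with probability only about $1/W$.

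**Parameters.** Let $W=2^\kappa$ be large, and put
$$g=10W^2,\qquad D=2Wg,\qquad H=D^W,\qquad\lambda_\delta=(W+1-\delta)g\quad(1\le\delta\le W+1).$$
Note that $\log H=o(g)$. The $y$-coordinates are the strings in $\{0,1,2\}^D$, in lexicographic order. A *row* of layer $\delta$ is the set of strings with a given prefix of length $\lambda_\delta$. A *block* is a dyadic subinterval of $[W]=\{1,\dots,W\}$. For a block $A\ni\delta$, put
$$\rho(\delta,A)=\tfrac g{10}\min(\delta-\min A+1,\ \max A-\delta+1).$$

**The instance.** We build a tree of *clusters*. A cluster $c$ has a layer $\delta$, an $x$-interval, and a set $Y_c$ of strings obtained by fixing the digits in some positions beyond $\lambda_\delta$. The other positions are *free*. Its *weight* is $\omega_c=3^{\lambda_\delta}/|Y_c|$, the reciprocal of the number of strings of $Y_c$ in a row. The root has layer $1$ and no fixed positions.

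The *steps* of $c$ are the free positions $p$ with $\lambda_\delta<p\le\lambda_\delta+\rho(\delta,[W])$. The *stage* of $p$ is the smallest block $A\ni\delta$ with $p\le\lambda_\delta+\rho(\delta,A)$. A *slot* is a triple $s=(c,p,u)$, where $u$ assigns digits to the positions $\lambda_\delta+1,\dots,p-1$ consistently with $Y_c$. A string *reads* $ua$ if it has the digits $u$ in those positions and the digit $a$ in position $p$.

For such a slot, let $\delta'=\max A+1$ and $G=\lambda_\delta-\lambda_{\delta'}$. Then $G\ge g$ and $p-\lambda_\delta\le G/10$. Let $Y_s$ be the set of strings of $Y_c$ that read $u2$. If $\delta'=W+1$, the slot is a *leaf*. Otherwise it has
$$M_s=3^G|Y_s|/|Y_c|\ge3^{0.9g}$$
child clusters $c'$, each of layer $\delta'$ and with $Y_{c'}=Y_s$. Thus $\omega_{c'}=\omega_c/M_s$.

Divide the $x$-interval of $c$ into cells, one for each possible *suffix* (the digits after position $\lambda_\delta$), in decreasing order from left to right. Each $v\in Y_c$ defines a rectangle, which we also call $v$. It extends vertically from the first string of its row up to $v$. It extends horizontally from the left end of the interval through the cell of the suffix of $v$.

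The slot $(c,p,u)$ owns the cell of the suffix $u12\cdots2$. Its children get disjoint subintervals of the interior of that cell, and a leaf gets one interior $x$-coordinate. The set $P$ consists of all points at these $x$-coordinates that lie in some rectangle.

For $x$ in the interior of the cell of $(c,p,u)$, the following hold.

- **(G1)** If $y$ reads $u0$, then $(x,y)$ lies in every rectangle of $c$ in the row of $y$ that reads $u1$. Every rectangle of $c$ containing $(x,y)$ agrees with $y$ in the first $p-1$ digits.
- **(G2)** If $y$ reads $u2$, then $(x,y)$ lies in no rectangle of $c$.

A string lies in $Y_s$ for at most one slot of each step, and the children of a slot of $c$ have total weight $\omega_c$. There are at most $D$ steps per cluster and $W$ generations. Hence, for every string $y$ and cluster $c$,
$$\sum_{c''\text{ in the subtree of }c,\ y\in Y_{c''}}\omega_{c''}\le H\omega_c.\tag{2}$$
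Summing (2) for the root over all $y$ shows that there are at most $H3^D$ clusters. So $m,n\le3^{O(D)}$.

Each ancestor slot of a cluster fixes at most $G/10$ positions, directly after its own $\lambda_\delta$. So for a cluster of layer $\delta$, at most a tenth of any initial range of positions after $\lambda_\delta$ is fixed, and the first $g$ of these positions are free. In particular, the cluster has $g/10$ steps of stage $\{\delta\}$, and at least $0.9\rho(\delta,A)$ steps whose stage is contained in $A$.

**The schedule.** For each block size, the ratio $\rho(\delta,A)/|A|$ is at most $g/10$, and its average over $\delta$ is at least $g/40$. Therefore at least $W/8$ layers satisfy
$$\sum_{A\ni\delta}\rho(\delta,A)/|A|\ge g\kappa/80.$$
Call these layers *good*.

The adversary runs $\mathrm{Play}(\text{root})$. For a cluster $c$ of layer $\delta$, the procedure $\mathrm{Play}(c)$ goes through the blocks $A$ with $\min A=\delta$, in increasing order. For each of them it does the following.

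1. It defines a set $\mathrm{Dec}(c,A)$ of *declared* clusters. If $A=\{\delta\}$, this set is $\{c\}$. Otherwise, let $A'$ and $A''$ be the left and right halves of $A$. A fresh coin picks a half with probability proportional to its number of good layers (uniformly if there are none). If it picks $A'$, then $\mathrm{Dec}(c,A)=\mathrm{Dec}(c,A')$. If it picks $A''$, then $\mathrm{Dec}(c,A)$ is the union of the sets $\mathrm{Dec}(c',A'')$ over the played descendants $c'$ of $c$ in layer $\min A''$.
2. For each cluster in $\mathrm{Dec}(c,A)$, it plays the steps of stage $A$ in increasing order. To play a step, it makes the slots of that step *active* one at a time. While a slot is active, it calls $\mathrm{Play}$ on each of its children in turn, or issues requests if the slot is a leaf.

The descendants $c'$ in item 1 are children of slots whose stages lie inside $A'$. So all of them are played before the coin is tossed. The schedule depends only on the coins.

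At any time, the active slots form a stack $s_1,\dots,s_q$. They lie along one path of the tree, and their stages are consecutive blocks starting at layer $1$. We write $s^-$ for the slot preceding $s$ in the stack.

A played cluster of a good layer is declared for a given block $A$ containing that layer with probability $1/(\text{number of good layers in }A)\ge1/|A|$. The relevant coins are tossed after its $\mathrm{Play}$ begins. By partial summation, its expected number of played steps is at least
$$0.45\sum_{A\ni\delta}\rho(\delta,A)/|A|=\Omega(g\kappa).\tag{3}$$
It is declared for $[W]$ with probability at most $8/W$. Clusters of other layers are never declared for $[W]$.

**Secrets and requests.** Each active slot $s$ has a set $Z(s)\subseteq Y_s$, defined below, which only shrinks over time. When $\mathrm{Play}(c)$ begins for a child $c$ of $s$ in layer $\delta$, we set $Z_c=Z(s)$ if $|Z(s)|\ge D^{1-\delta}|Y_c|$, and $Z_c=\emptyset$ otherwise. For the root, $Z_c=Y_c$.

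In each row of $c$, we independently draw a uniform string of $Y_c$. If it lies in $Z_c$, it is a *secret* of $c$. The *mass* $\mu_c=\omega_c|Z_c|$ is the expected number of secrets.

A string $y\in Z_c$ is *balanced at $p$* if, among the strings of $Z_c$ sharing its first $p-1$ digits, each digit occurs in position $p$ with frequency at least $1/4$.

Let $s=(c,p,u)$ be active. A secret of $c$ is *ready* for $s$ if it is balanced at $p$ and reads $u1$. Its *witness* is an independent uniform string of $Z_c$ that has the same first $p-1$ digits and has digit $0$ in position $p$. A ready secret is

- *blocked* if the algorithm has bought a rectangle of $c$ that agrees with it in the first $p-1$ digits;
- *lost* if its witness is not in $Z(s^-)$.

For the first slot of the stack, $Z(s^-)$ means the set of all strings.

A *pixel* of $s$ is the set of strings with a given prefix of length $\lambda_\delta-G/2=\lambda_{\delta'}+G/2$. For a pixel $\pi$, let $Z_{s,\pi}$ consist of the strings of $Z_c\cap Y_s\cap\pi$ that are balanced at $p$. Put $\mu_{s,\pi}=\omega_c|Z_{s,\pi}|$, and let $n_{s,\pi}$ be the number of ready secrets in $\pi$. The pixel is *usable* if $n_{s,\pi}\ge\mu_{s,\pi}/4\ge D^4$. A usable pixel is *dead* once all its ready secrets are blocked or lost. Define
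$$Z(s)=Z(s^-)\cap\bigcup_{\pi\text{ usable and not dead}}Z_{s,\pi}.$$

Say that $y$ *fits* $s$ if it reads $u0$ and lies in the row of a secret that is ready for $s$. At a leaf with coordinate $x$, the adversary requests all points $(x,y)$ such that $y$ fits every active slot.

Up to the end of step $p$ of $c$, the whole process depends on a secret of $c$ only through its first $p$ digits. Given these digits and the history, the secret is uniform among their extensions in $Z_c$.

**Analysis.** Fix a deterministic algorithm, which we may assume buys only in response to requests. Let $\mu$ be the total mass of the played clusters, and let $\mu_{\rm good}$ be the part of it in good layers.

**Lemma 6.** $\mathbb E[\mathsf{OPT}]\le(8/W)\,\mathbb E[\mu_{\rm good}]$.

*Proof.* When a leaf is active, the stages of the stack partition $[W]$. Let $A$ be a block that is a union of these stages, and let $c_A$ be the cluster of layer $\min A$ on the path. We claim that $\mathrm{Dec}(c_A,A)$ contains the cluster of one of the active slots. This is immediate if $A$ is one of the stages. Otherwise it holds for both halves of $A$ by induction, and hence for $A$, whichever half the coin picks.

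By (G1), the secrets of the clusters declared for $[W]$ therefore cover all requests. The bound follows from the declaration probabilities. ∎

**Lemma 7.** *After the requests of a leaf $s$ have been served, $Z(s)=\emptyset$.*

*Proof.* Let $s_1,\dots,s_q=s$ be the stack, and let $x$ be the coordinate of the leaf. We show by induction on $i$ that every $y\in Z(s_i)$ shares its $s_i$-pixel with a string $y^*$ such that:

- $y^*$ fits $s_1,\dots,s_i$;
- $(x,y^*)$ lies in no bought rectangle of any cluster on the path from the root to the cluster of $s_i$.

Let $s_i=(c,p,u)$ have stage $A$, and put $l=\min A$. The pixel of $y$ contains a ready secret $v$ that is neither blocked nor lost. Let $w$ be its witness. For $i=1$, take $y^*=w$. For $i>1$, apply the induction hypothesis to $w\in Z(s_{i-1})$ to obtain $y^*$. In both cases, $y^*$ agrees with $w$ in the first $\lambda_l+g/2$ digits.

Every slot on the path after $s_{i-1}$ (from the root, if $i=1$), up to and including $s_i$, has its stage inside $A$. By the definition of $\rho$, its step is at a position at most $\lambda_l+g/10$.

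It follows that $y^*$ lies in the row of $v$, hence in the pixel of $y$, and that it fits $s_i$. Since $v$ is not blocked, (G1) shows that no bought rectangle of $c$ contains $(x,y^*)$. At each earlier slot in this part of the path, $w\in Y_c$ reads the corresponding string ending in $2$, and so does $y^*$. By (G2), the clusters of those slots do not cover $(x,y^*)$. This completes the induction.

Clusters off the path do not meet the coordinate $x$. So if $Z(s)$ were nonempty, the case $i=q$ would give an uncovered request. ∎

We now define four totals over the whole run. The status of each pixel and secret is taken when its slot ceases to be active.

- $\Psi$ is the sum over played clusters of $\mu_c$ times the number of played steps of $c$.
- $U$ is the sum of $\mu_{s,\pi}$ over usable pixels.
- $N$ is the sum of $n_{s,\pi}$ over dead pixels.
- $N_b$ is the number of pairs consisting of a slot and a blocked secret of that slot.

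**Lemma 8.**

*(a)* $\mathbb E[U]\ge\mathbb E[\Psi]/8-O(\log H)\,\mathbb E[\mu]$.

*(b)* $U\le2\mu+8N$.

*(c)* $\mathbb E[N]\le2\,\mathbb E[N_b]+1$.

*(d)* $\mathbb E[N_b]\le4\,\mathbb E[\mathsf{ALG}]+O(\log H)\,\mathbb E[\mu]$.

*Proof.* If $Z_c\ne\emptyset$, then $|Z_c|\ge|Y_c|/H$. Apply the chain rule for entropy to a uniform string of $Z_c$. The conditional entropies of the free positions fall short of $\log3$ by at most $\log H$ in total. An unbalanced distribution falls short by at least a positive constant. Hence:

$(*)$ A uniform string of $Z_c$ is unbalanced at $O(\log H)$ free positions in expectation.

**(a)** Condition on all coins and on the history before $\mathrm{Play}(c)$, and suppose $Z_c\neq\emptyset$. At a step $p$, the values $\mu_{s,\pi}$ sum to at least $\mu_c/4$ times the fraction of $Z_c$ that is balanced at $p$. There are at most $3^{\lambda_\delta-0.4g}$ pairs $(s,\pi)$ at this step, while $\mu_c\ge3^{\lambda_\delta}/H$. So the pairs with $\mu_{s,\pi}<4D^4$ contribute at most $\mu_c/D$.

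For any other pair, $n_{s,\pi}$ is a sum of independent indicators, one per row. By balance, its mean is at least $\mu_{s,\pi}/2$. By Chebyshev's inequality, the pixel is usable with probability at least $1/2$. Summing over the played steps and using $(*)$ proves (a).

For (b) and (c) we use the following observation. Let $s$ be an active slot of $c$, and let $y\in Z_c\setminus Z(s^-)$. When $\mathrm{Play}(c)$ began, $s^-$ was already active and $y$ belonged to $Z(s^-)$. So there are a slot $s'$ preceding $s$ in the stack and a pixel $\pi'$ of $s'$, with $y\in Z_{s',\pi'}$, that has died since then. The cluster $c$ lies in the subtree of the child $c'$ of $s'$ that was being played when $\pi'$ died. *This child $c'$ is determined by $(s',\pi')$.*

**(b)** Consider a string of $Z_{s,\pi}$, with $\pi$ usable, and give it weight $\omega_c$. At the end of $s$, one of three things holds.

- *Its pixel is dead.* The total weight of such strings is at most $4N$.
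- *It is not in $Z(s^-)$.* Charge it to the pixel $(s',\pi')$ of the observation. By (2), this pixel is charged at most $DH\omega_{c'}|Z_{s',\pi'}|=DH\mu_{s',\pi'}/M_{s'}\le\mu_{s',\pi'}$. The total is again at most $4N$.
- *It is still in $Z(s)$.* By Lemma 7, $s$ is not a leaf. If the final $Z(s)$ has density at least $D^{1-\delta'}$ in $Y_s$, then $Z_{c'}\supseteq Z(s)$ for every child $c'$. So the children have total mass at least $\omega_c|Z(s)|$, and such slots contribute at most $\mu$ altogether. The remaining slots of a step contribute at most $D^{-\delta}\omega_c|Y_c|\le\mu_c/D$, and hence at most $\mu$ altogether.

**(c)** Condition on the coins, and draw all witnesses of a cluster together with its secrets. Fix a slot $s'$, a child $c'$ of $s'$, and a pixel $\pi'$ of $s'$. Call a cluster $c$ in the subtree of $c'$ *exposed* if one of its witnesses lies in $\pi'$.

By balance, a given string is a witness of $c$ at a given step with probability at most $2\omega_c$. So, whatever happened before $\mathrm{Play}(c)$, the cluster is exposed with probability at most $2D\omega_c|Y_c\cap\pi'|$. By (2), these bounds sum to at most
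$$2DH\,\omega_{c'}|Y_{c'}\cap\pi'|=2DH\,3^{-G/2}\le1/2,$$
where $G$ refers to $s'$. A union bound over subsets shows that $D^2$ or more clusters are exposed with probability at most $2^{-D^2}$. There are $3^{O(D)}$ triples $(s',c',\pi')$, and $N\le3^{O(D)}$ always. So the outcomes in which this happens for some triple contribute at most $1$ to $\mathbb E[N]$.

Consider any other outcome. The pixel $\pi'$ lies inside one row of each exposed cluster, so it contains at most $D$ witnesses of that cluster. By the observation, each dead pixel accounts for at most $D^3$ pairs consisting of a slot and a lost secret. Each dead pixel contains at least $D^4$ ready secrets. Hence $N\le N_b+N/D$, and so $N\le2N_b$.

**(d)** Suppose a secret $v$ is blocked at step $p$, and fix a bought rectangle $v'$ that blocks it. Let $p^+$ be the next free position, which exists by the choice of $D$. Whether $v$ is balanced at $p^+$ is determined by its first $p$ digits. By $(*)$, the cases in which it is unbalanced contribute $O(\log H)\,\mathbb E[\mu]$.

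If $v$ is balanced at $p^+$, then given the history, with probability at least $1/2$ the first disagreement between $v$ and $v'$ is at $p$ or $p^+$. In that event we charge $v'$. The row of $v'$ contains only one secret of this cluster, so $v'$ is charged at most twice. ∎

**Theorem 5.** *Every deterministic online algorithm for unweighted set cover for axis-parallel rectangles has competitive ratio $\Omega(\log m\log\log m)$, even when $n=m^{O(1)}$.*

*Proof.* Since $\mu\ge1$, Lemma 8 gives
$$\mathbb E[\Psi]=O(\mathbb E[\mathsf{ALG}])+O(\log H)\,\mathbb E[\mu].$$
Every played cluster plays at least $g/10$ steps, so $\Psi\ge g\mu/10$. As $\log H=o(g)$, we conclude that $\mathbb E[\mathsf{ALG}]=\Omega(\mathbb E[\Psi])>0$.

By (3), $\mathbb E[\Psi]=\Omega(g\kappa)\,\mathbb E[\mu_{\rm good}]$. Lemma 6 now yields
$$\mathbb E[\mathsf{ALG}]=\Omega(gW\kappa)\,\mathbb E[\mathsf{OPT}]=\Omega(D\log D)\,\mathbb E[\mathsf{OPT}].$$
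Some nonempty request sequence therefore attains this ratio. The instance has size $3^{O(D)}$, and $D=20\cdot8^\kappa$. So for any large $m$ we can choose $\kappa$ with $D=\Theta(\log m)$ and pad the instance with unused rectangles. ∎

## 4 Set systems of bounded VC-dimension

We use a tree game in the spirit of the general lower bounds [2, 14]. To reduce the VC-dimension, we replace each set of the game by a large cloud of sets with random incidences.

**Theorem 6.** *There are set systems with $n=m^{O(1)}$, whose VC-dimension and dual VC-dimension are at most $3$, on which every deterministic online algorithm has competitive ratio $\Omega(\log^2m/\log\log m)$.*

*Proof.* Let $g$ be large, and put $T=\lfloor g/\log_2g\rfloor$ and $K=2^{12g}$. For each of the at most $2^g$ words in $[g]^T$, create a *cloud* of $K$ sets.

A *type* is a pair $(\tau,J)$, where $\tau$ is a word of length less than $T$ and $\emptyset\ne J\subseteq[g]$. There are at most $4^g$ types, and we create $2\cdot4^gK$ points of each. For every word that begins with $\tau j$ for some $j\in J$, each such point joins one uniformly random set of that word's cloud. All choices are independent. Then $m$ and $n$ are both $2^{\Theta(g)}$.

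The probability that some two points lie in three common sets is at most $n^28^g/K^3=o(1)$. Four shattered points, or four dually shattered sets, would give such a configuration. So with high probability both dimensions are at most $3$.

Given a family $\mathcal A$ of sets, call a letter $j$ *light at $\tau$* if $\mathcal A$ has at most $K/2$ sets in total in the clouds of words beginning with $\tau j$. If all letters of $J$ are light, a given point of type $(\tau,J)$ avoids $\mathcal A$ with probability at least $2^{-g}$. So $\mathcal A$ covers all points of this type with probability at most $\exp(-2\cdot2^gK)$. A union bound over the types and the at most $2^{2^gK}$ families shows that, with high probability, this never happens. Fix an outcome with both properties.

The adversary starts with the empty word $\tau$. While the set $J$ of letters that are light for the algorithm's purchases is nonempty, it requests an uncovered point of type $(\tau,J)$. It then appends to $\tau$ a letter of the last nonempty $J$, or any letter if there was none, and repeats.

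In each of the $T$ rounds, the other $g-1$ letters account for more than $K/2$ bought sets each. These sets are distinct across rounds. The sets $J$ only shrink during a round, so the cloud of the final word covers all requests. The ratio is at least $(g-1)T/2$. ∎

## 5 Future work

Theorems 1, 4 and 5 settle the deterministic unweighted problem for sparse systems, and for set cover for rectangles. The following questions remain open.

1. Is there a randomized $O(\log m)$-competitive algorithm for weighted sparse systems? Is there a deterministic $O(\log m\log\log m)$-competitive one? By Theorem 3, the latter would be optimal.
2. The adversary of Theorem 5 is adaptive. Can randomization remove the factor $\log\log m$ for rectangles?
3. What is the competitive ratio of set cover for cubes of arbitrary sizes in $\mathbb R^3$, and for boxes in higher dimensions?

## References

[1] E. Ackerman, B. Keszegh, D. Pálvölgyi. On tangencies among planar curves with an application to coloring L-shaped segments. *European J. Combin.*, 2024.

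[2] N. Alon, B. Awerbuch, Y. Azar, N. Buchbinder, J. Naor. The online set cover problem. *SIAM J. Comput.*, 2009.

[3] S. Bhore, A. Gupta, A. Kumar. Improved online hitting set algorithms for structured and geometric set systems. SoCG 2026; arXiv:2603.14293. Retracted, according to [18].

[4] J.-D. Boissonnat, M. Sharir, B. Tagansky, M. Yvinec. Voronoi diagrams in higher dimensions under certain polyhedral distance functions. *Discrete Comput. Geom.*, 1998.

[5] N. Buchbinder, J. Naor. Online primal-dual algorithms for covering and packing. *Math. Oper. Res.*, 2009.

[6] S. Buzaglo, R. Pinchasi, G. Rote. Topological hypergraphs. In *Thirty Essays on Geometric Graph Theory*, 2013.

[7] T. M. Chan, E. Grant, J. Könemann, M. Sharpe. Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. SODA 2012.

[8] K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.*, 1989.

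[9] M. De, S. Singh, C. D. Tóth. Online hitting set for axis-aligned squares. SWAT 2026; arXiv:2510.23107.

[10] G. Even, S. Smorodinsky. Hitting sets online and unique-max coloring. *Discrete Appl. Math.*, 2014.

[11] D. Hathcock, A. Subramanian, S. W. Umboh, M. Zlatin. Weighted and unweighted online connectivity augmentation via geometric hitting set. arXiv:2611.08570.

[12] D. Haussler, E. Welzl. ε-nets and simplex range queries. *Discrete Comput. Geom.*, 1987.

[13] A. Khan, A. Lonkar, S. Rahul, A. Subramanian, A. Wiese. Online and dynamic algorithms for geometric set cover and hitting set. SoCG 2023; arXiv:2303.09524.

[14] R. Levin. An $\tilde\Omega(\log n\log m)$ information-theoretic lower bound for randomized online set cover. arXiv:2609.20610.

[15] A. Meyerson. The parking permit problem. FOCS 2005.

[16] J. Pach, G. Tardos. Tight lower bounds for the size of epsilon-nets. *J. Amer. Math. Soc.*, 2013.

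[17] K. Varadarajan. Weighted geometric set cover via quasi-uniform sampling. STOC 2010.

[18] M. Zhou, Y. Cao, Z. Zhang. Optimal online hitting set for disks via Delaunay graphs. arXiv:2611.31034.
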